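# Resonance conditions for an electron at static and nonlinear impurities in a one dimensional chain under a dc field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dc field at which an electron placed on an impurity in an infinite tight binding chain is transferred most fully to another site. For a static impurity we obtain the largest transfer amplitude exactly, at any hopping strength, and give the resonance condition for every target site as a convergent series. For a strong antidimeric nonlinear impurity we prove that the shift of the resonance is half the value given by Gupta and Sreeram. We also construct exact solutions of the infinite nonlinear chain in which the resonant oscillation never decays.

PACS numbers: 71.55.-i; 63.20.Pw; 03.65.-w

## I. Introduction

An electron in a periodic lattice responds to a dc field by oscillating [1]. In a tight binding chain with hopping $V$ and potential drop $E$ per site, the levels form a ladder of spacing $E$ and the eigenstates are Bessel functions [2,3]. An impurity displaces one level, which the field can then tune into resonance with another.

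Nazareno et al. [4] found that an electron on an impurity of energy $\epsilon$ oscillates resonantly between it and site $n$ when $\epsilon=nE$. Gupta and Sreeram [5] observed that the rest of the chain shifts this resonance. By renormalizing two site energies they obtained, for $n=1$,
$$\epsilon=E-\frac{3V^2}{2E},\tag{1}$$
and proposed using it to measure $\epsilon$. They gave the same formula, with $\chi$ in place of $\epsilon$, for an antidimer: two adjacent nonlinear sites of strengths $\chi$ and $-\chi$. Neither derivation has an error estimate.

Later, Aubry, Kopidakis, Morgante and Tsironis [6] developed a general theory of complete ("targeted") transfer between nonlinear oscillators. It matches the energies of donor and acceptor, and it treats extended systems by averaging them to an effective dimer. For finite linear networks, Jonckheere, Langbein and Schirmer [7] bounded the transfer amplitude by a spectral sum and studied when the bound is attained. To our knowledge Eq. (1) has not been improved for either impurity.

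Here, as in [5], the resonant field is the one that maximizes the transfer. For the static impurity we replace Eq. (1) by an exact condition. It confirms Eq. (1) at order $V^2$, corrects it from order $V^4$ on, and extends to every site. For the antidimer we show that Eq. (1) fails already at order $V^2$: the coefficient is $3/4$, not $3/2$. We then prove that the infinite nonlinear chain supports exactly periodic transfer.

Section II fixes the notation and recalls the two site solution. Section III treats the static impurity and Sec. IV the nonlinear impurities. Section V summarizes the results and their limits.

## II. Two Site System

All the systems we consider are described by
$$i\frac{dC_n}{dt}=nEC_n+V(C_{n+1}+C_{n-1})+\delta_{n,0}(\epsilon+\chi P_0)C_0-\delta_{n,1}\chi P_1C_1,\tag{2}$$
where $P_n=|C_n|^2$, $\sum P_n=1$ and $E,V>0$. We put
$$\eta=\frac VE,\qquad x=2\eta,\qquad \alpha=\frac\epsilon E,\qquad \lambda=\frac\chi E,\qquad \Delta=1-\alpha-\lambda .\tag{3}$$
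A dot denotes the derivative with respect to $\tau=Et$.

If only sites 0 and 1 are kept, their energies $\alpha+\lambda P_0$ and $1-\lambda P_1$ differ by the constant $\Delta$. The motion is then linear up to a common phase [5,6]. Starting from site 0,
$$(C_0,C_1)=e^{i\phi(\tau)}\Big(\cos\frac{\Omega\tau}2+\frac{i\Delta}{\Omega}\sin\frac{\Omega\tau}2,\ -\frac{2i\eta}{\Omega}\sin\frac{\Omega\tau}2\Big),\qquad \Omega^2=\Delta^2+4\eta^2 .\tag{4}$$
The transfer is complete only at $\Delta=0$.

## III. Infinite Chain with One Static Impurity

In this section $\chi=0$, $\epsilon>0$ and $C_n(0)=\delta_{n,0}$. The Hamiltonian $H$, in units of $E$, is a bounded perturbation of the position operator $\hat n$. It has discrete simple eigenvalues $\nu_k$ with real normalized eigenvectors $\psi_k$. We write $H_{\ge j}$ and $H_{\le j}$ for its restrictions to half chains. All Bessel functions have argument $x$.

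The solutions at energy $z$ that decay to the left and to the right are $J_{z-n}$ and $(-1)^nJ_{n-z}$ [2,3]. We match them at the impurity in the standard way, using $J_zJ_{1-z}+J_{-z}J_{z-1}=2\sin(\pi z)/\pi x$ [8]. For $n\ge0$ this gives
$$G_n(z)\equiv\langle n|(z-H)^{-1}|0\rangle=\frac{(-1)^n\pi J_zJ_{n-z}}{W(z)},\qquad W(z)=\sin\pi z-\pi\alpha J_zJ_{-z}.\tag{5}$$
The $\nu_k$ are the zeros of $W$. At $\alpha=0$ the function $G_0$ is
$$\frac{\pi J_zJ_{-z}}{\sin\pi z}=\sum_j\frac{J_j^2}{z-j}=\frac1z\sum_{k\ge0}\binom{2k}{k}\frac{\eta^{2k}}{\prod_{j=1}^k(z^2-j^2)},\tag{6}$$
where the last form is the series for a product of Bessel functions [8].

**(i)** We find that the transfer amplitude to any site $n\ge1$ satisfies
$$\sup_t|C_n(t)|\le A_n\equiv\pi\sum_k\left|\frac{J_{\nu_k}J_{n-\nu_k}}{W'(\nu_k)}\right|,\tag{7}$$
and that for any given $\epsilon$ and $V$ *equality holds for all but countably many fields*. We therefore define the resonant field as the one maximizing $A_n$.

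To show this, write $C_n=\sum_kr_ke^{-i\nu_k\tau}$, where $r_k=\psi_k(n)\psi_k(0)$ is the residue of Eq. (5). Then $A_n=\sum|r_k|\le1$, and the inequality is that of [7]. If the $\nu_k$ are rationally independent, Kronecker's theorem aligns the phases of any finite number of terms arbitrarily well, which gives equality.

Independence can be forced by varying a parameter, as in [9] for finite graphs. Fix $\epsilon/V$, so that $\alpha=(\epsilon/V)\eta$. Each $\nu_k$ is then analytic for all real $\eta$ [10], and we label it by $\nu_k(0)=k$. Setting Eq. (6) equal to $1/\alpha$ gives $\nu_0=\alpha+O(\eta^2)$ and
$$\nu_k=k+\frac{\alpha\,\eta^{2|k|}}{(|k|!)^2}\Big[1+\frac\alpha k+O(\eta^2)\Big],\qquad k\ne0 .\tag{8}$$

Suppose a finite integer combination $\sum c_k\nu_k$ vanishes identically in $\eta$. The order $\eta$ gives $c_0=0$. If $c_k=0$ for $|k|<j$, the orders $\eta^{2j+1}$ and $\eta^{2j+2}$ give $c_j+c_{-j}=0$ and $c_j-c_{-j}=0$. So all $c_k$ vanish. Each of the countably many nontrivial relations therefore holds only at isolated fields, which proves (i).

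**(ii)** For the neighboring site the sum can be done without finding the eigenvalues. Whenever
$$E>4V/\pi\quad\text{and}\quad E>8\epsilon/\pi^2,\tag{9}$$
we have
$$A_1=\int_{-\infty}^{\infty}\frac{J_{1+iy}(x)\,J_{-iy}(x)}{W(1+iy)}\,dy .\tag{10}$$
A resonance in this range thus obeys the exact condition
$$\mathcal D\int_{-\infty}^{\infty}\frac{J_{1+iy}(x)\,J_{-iy}(x)}{W(1+iy)}\,dy=0,\qquad \mathcal D=-E\,\partial_E=x\,\partial_x+\alpha\,\partial_\alpha .\tag{11}$$

The reason is that $r_k$ changes sign only once. Let $\mu_1<\mu_2<\dots$ be the eigenvalues of $H_{\ge1}$, which are the zeros of $J_{-z}$. The variational principle gives $\mu_1<1$. Also $\mu_1\to1$ as $x\to0$, and $\mu_1=1/2$ requires $\cos x=0$. Since $x<\pi/2$, we have $1/2<\mu_1<1$.

Eliminating the sites $n\le-1$ and $n\ge2$ from the eigenvalue equation gives
$$[f(\nu)-\alpha]\psi(0)=\eta\psi(1),\qquad h(\nu)\psi(1)=\eta\psi(0),\tag{12}$$
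where
$$f(z)=z-\eta^2\langle-1|(z-H_{\le-1})^{-1}|-1\rangle=\frac{\eta J_{z-1}}{J_z},\qquad h(z)=-f(1-z).$$
Here $f$ is finite and increasing for $z>-\mu_1$. Likewise $h$ is finite and increasing for $z<1+\mu_1$, and $h(\mu_1)=0$. There are three observations to make.

- For $\nu_k\le3/2$, the second of Eqs. (12) shows that $r_k$ has the sign of $\nu_k-\mu_1$.
- For $\nu_k>3/2$, the first shows that $r_k>0$. Indeed $f(3/2)=x^2/[2(1-x\cot x)]$ decreases to $\pi^2/8>\alpha$ as $x$ increases to $\pi/2$.
- No eigenvalue lies in $[\mu_1,1]$. At $\mu_1$, Eqs. (12) force $\psi=0$. On $(\mu_1,1]$ they require $f-\eta^2/h=\alpha>0$, but $f-\eta^2/h$ is increasing there and vanishes at the unperturbed level $z=1$.

Hence
$$A_1=\sum_kr_k\,\mathrm{sgn}(\nu_k-1)=-\frac1\pi\int_{-\infty}^\infty G_1(1+iy)\,dy .$$
This is Eq. (10). The integral converges absolutely because $G_1=O(y^{-2})$.

The limit of a weak impurity lies outside perturbation theory in $V/E$, but can now be found. The tails of $\sum|r_k|$ are uniformly small, since $\sum\nu_k^2|r_k|\le\|H|0\rangle\|\,\|H|1\rangle\|$. So as $\epsilon\to0^+$,
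$$A_1\to2\sum_{k\ge0}J_kJ_{k+1}$$
uniformly for $x\le\pi/2$. By $2J_k'=J_{k-1}-J_{k+1}$, the derivative of this sum telescopes to $J_0^2-J_1^2$. It changes sign once, at $x\approx1.435$. The best field in $E\ge4V/\pi$ therefore tends to about $1.39V$, whereas Eq. (1) gives about $1.22V$.

**(iii)** We next consider strong impurities and any fixed $n\ge1$. For large $\epsilon/V$, exactly one field in the window $|\alpha-n|\le1/4$ maximizes $A_n$. At this field $\alpha$ is a convergent power series in $\eta$, and
$$\frac{nE}{\epsilon}=\sum_{k=0}^{n-1}\binom{2k}{k}\frac{\eta^{2k}}{\prod_{j=1}^k(n^2-j^2)}+O(\eta^{2n}).\tag{13}$$
The resonance has relative width of order $\eta^n$, so the error is of the order of the squared width. For $n=1$ the series begins
$$\boxed{\ \epsilon=E-\frac{3V^2}{2E}-\frac{131\,V^4}{24\,E^3}+\frac{17\,V^5}{E^4}+O\Big(\frac{V^6}{E^5}\Big).\ }\tag{14}$$

To derive this, put $\gamma_j(z)=\langle j|(z-H_{\ge1})^{-1}|1\rangle$, so that $G_n=\eta\gamma_n/(f-\alpha-\eta^2\gamma_1)$. For small $\eta$ the only pole of $\gamma_j$ in the disc $|z-n|\le1/2$ is $\mu=\mu_n$. Thus
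$$\gamma_1=\frac{\eta^{2n-2}w}{z-\mu}+\tilde\gamma(z),\qquad \gamma_n=\frac{\eta^{n-1}\ell(z)}{z-\mu}.$$
The quantities $\mu,w,\tilde\gamma,\ell$ are analytic in $\eta^2$ and $z$. At $\eta=0$ we have $w=[(n-1)!]^{-2}$ and $\ell=\prod_{j=1}^{n-1}(z-j)^{-1}$.

Let $F=f-\eta^2\tilde\gamma=z+O(\eta^2)$. Factor $F(z)-\alpha=(z-a)/g(z)$, where $g=1+O(\eta^2)$. Then
$$G_n=\frac{\eta^n\ell g}{Q},\qquad Q=(z-a)(z-\mu)-\eta^{2n}wg .\tag{15}$$
We use $\eta$ and $\delta=a-\mu$ as variables. By Rouché's theorem $Q$ has two zeros $\nu_\pm$ in the disc. Symmetric analytic functions of them are analytic in $(\eta^2,\delta)$. Let $\langle\cdot\rangle$ denote the mean over $\nu_\pm$, and let square brackets denote divided differences. The difference and the sum of the equations $Q(\nu_\pm)=0$ give
$$2\sigma\equiv\nu_++\nu_--a-\mu=\eta^{2n}w\,g[\nu_+,\nu_-]=O(\eta^{2n+2}),$$
$$\tfrac14(\nu_+-\nu_-)^2=\tfrac14\delta^2+\eta^{2n}q,\qquad q=w\langle g\rangle-\sigma^2/\eta^{2n}.$$
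Moreover $Q=(z-\nu_+)(z-\nu_-)\Theta$, with $\Theta=1-\eta^{2n}w\,g[\nu_+,\nu_-,z]=1+O(\eta^{2n+2})$. Adding the moduli of the two residues, we obtain
$$A_n=\frac{\eta^np}{\sqrt{\delta^2/4+\eta^{2n}q}}+\eta^nR,\qquad p=\langle\ell g/\Theta\rangle,\tag{16}$$
where $\eta^nR$ is the contribution of all other levels.

The function $R$ is analytic too, because the other residues have fixed signs.

- If $\nu_k<1/2$, it lies below the spectrum of $H_{\ge1}$, and $r_k=\eta\gamma_n(\nu_k)\psi_k(0)^2$ has the sign $(-1)^n$.
- If $\nu_k>n+1/2$, it lies above the spectrum of $H_{\le n-1}$. The resolvent of that operator then has positive entries, so $r_k>0$.
- The level near $k$, for $1\le k\le n-1$, has $r_k=\eta^n[1+O(\eta^2)]\big/\big[(k-\alpha)\prod_{j=1,\,j\ne k}^n(k-j)\big]$.

The sums of $r_k$ over the two infinite groups equal $\pm(2\pi)^{-1}\int G_n\,dy$ along $\mathrm{Re}\,z=1/2$ and $\mathrm{Re}\,z=n+1/2$. By the Neumann series in $\eta$, each is $\eta^n$ times an analytic function of $(\eta^2,\delta)$.

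Now put $\delta=\eta^ns$, so that $A_n=p/\sqrt{q+s^2/4}+\eta^nR$. At $\eta=\delta=0$ we have $q=p^2>0$. Hence as $\eta\to0$, $A_n$ tends to 1 at $s=0$ and stays bounded away from 1 for $|s|\ge s_0>0$. Every maximizer therefore has small $s$.

Since $\mathcal D\delta=\alpha+O(\eta^2)$, the function $\eta^n\mathcal DA_n$ is analytic in $(\eta,s)$. It is $O(\eta^n)$ at $s=0$. At $\eta=0$ it equals $-nps/[4(q+s^2/4)^{3/2}]$, which has a simple zero. The implicit function theorem gives a single analytic curve of critical points, on which $\delta=O(\eta^{2n})$. For large $\epsilon/V$ this curve meets the line $\alpha=(\epsilon/V)\eta$ exactly once. This proves uniqueness and convergence.

Because $n$ is an eigenvalue at $\alpha=0$, we have $F(n)(n-\mu)=\eta^{2n}w$. At resonance, therefore, $\alpha=F(\mu+\delta)=F(n)+O(\eta^{2n})$. On the circle $|z-n|=1/2$, the function $1/F$ agrees up to $O(\eta^{2n})$ with Eq. (6), and hence with the terms $k<n$ of its series. Those terms and $1/F$ are analytic in the disc, so by the maximum principle they agree to the same order at $z=n$. This is Eq. (13).

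For $n=1$, up to $O(\eta^4)$,
$$w=1-\eta^2,\quad \tilde\gamma=\frac{\eta^2}{z-2},\quad \ell=1-\frac{\eta^2}{2-z},\quad g=1-\frac{\eta^2}{(z+1)(a+1)} .$$
Up to $O(\eta^6)$,
$$F=z-\frac{\eta^2}{z+1}-\frac{\eta^4}{(z+1)^2(z+2)}+\frac{\eta^4}{2-z},$$
$$\mu=1-\eta^2+\tfrac12\eta^4,\qquad F(\mu)=1-\tfrac32\eta^2+\tfrac76\eta^4 .$$
At $\eta=0$ the zeros $\nu_\pm$ are $1$ and $1+\delta$. Thus, with analytic remainders $O(\eta^2\delta^2)+O(\eta^4)$,
$$p=1-\eta^2\big(\tfrac54+\tfrac5{16}\delta\big),\qquad q=1-\eta^2\big(\tfrac54-\tfrac3{16}\delta\big).$$
The levels near $-1$ and $2$ supply the leading part of the remaining sum:
$$\eta R=\eta^3\Big[\frac1{2(1+\alpha)^2}+\frac1{2-\alpha}\Big]+O(\eta^5).$$
With $\delta=O(\eta^2)$, the condition $\mathcal DA_1=0$ becomes
$$-\frac{\delta}{4\eta^2}\,[1+O(\eta^2)]-\frac{53}{32}\eta^2+\frac{17}4\eta^3+O(\eta^4)=0 .$$
So $\delta=-\frac{53}8\eta^4+17\eta^5+O(\eta^6)$, and $\alpha=F(\mu+\delta)$ gives Eq. (14). The peak probability is $A_1^2=1-\frac54\eta^2+O(\eta^3)$.

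The shift matters most for distant sites. At the unshifted field $\epsilon=nE$ with $n\ge2$, we have $\delta=2n\eta^2/(n^2-1)+O(\eta^4)$. Equation (16) then gives $A_2^2\to9/13$ and $A_n^2=O(\eta^{2n-4})$. Thus for $n\ge3$ and a strong impurity the unshifted condition misses the resonance, while at the field of Eq. (13) the transfer tends to 1.

## IV. Infinite Chain with Two Nonlinear Impurities

We now allow $\epsilon,\chi\ge0$ in Eq. (2), and put $U=\epsilon+\chi$ and $\rho=\chi/U$. The electron starts at site 0. Let $P_{\max}(E)$ be the largest value of $P_1$ for $0\le t\le N\pi/V$, where $N\ge1$ is any fixed number of oscillations.

**(iv)** We find that for $E=U+sV^2/U$, with $s$ bounded and $U/V$ large,
$$P_{\max}=1-\frac{V^2}{U^2}\Big[\frac14+\frac1{(1+\rho)^2}+\frac{(s-\kappa)^2}4\Big]+O\Big(\frac{V^3}{U^3}\Big),\qquad \kappa=\frac{2-\rho}4+\frac1{1+\rho}.\tag{17}$$
Every field that maximizes $P_{\max}$ over all $E>0$ has $s=\kappa+O(\sqrt{V/U})$.

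For $\rho=0$ this reproduces the shift $3/2$ and the loss $5/4$ of Sec. III by an independent method. For the antidimer, $\rho=1$, it gives
$$\boxed{\ \chi=E-\frac{3V^2}{4E}+O\Big(\frac{V^{5/2}}{E^{3/2}}\Big),\ }\tag{18}$$
which is half the shift in Eq. (1).

To prove this we first control the other sites, for a class of initial states that we will also need later. Let $M=1-P_0-P_1$. Fix $K$ and assume
$$0\le\lambda\le\tfrac32,\quad |\Delta|\le K\eta,\quad C_1(0)=0,\quad M(0)\le K\eta^2,\quad 0\le\tau\le K/\eta .\tag{19}$$
In the estimates that follow $\eta$ is small, vectors are measured in $\ell^2$, and constants depend only on $K$. They also hold, uniformly in $L$, for a chain cut to $1-L\le n\le L$.

The site energies $\omega_0=\alpha+\lambda P_0$ and $\omega_1=1-\lambda P_1$ lie in $[-3/4,5/4]$. They thus keep a fixed distance from the spectra of $H_{\le-1}$ and $H_{\ge2}$. For $n\ne0,1$ define
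$$b_{-1}=C_{-1}-\frac{\eta C_0}{\omega_0+1},\qquad b_2=C_2-\frac{\eta C_1}{\omega_1-2},\qquad b_n=C_n\ \text{ otherwise}.$$
We claim that Eq. (4) holds with error $O(\eta)$, and that
$$M=O(\eta^2),\qquad b(\tau)=e^{-i\hat n\tau}b(0)+O(\eta^2).\tag{20}$$

Let $y=(C_n)_{n\le-1}$, $\mathcal R=(\omega_0-H_{\le-1})^{-1}$ and $u=y-\eta C_0\mathcal R|{-1}\rangle$. Equation (2) gives exactly
$$i\dot u=H_{\le-1}u-\eta^2(C_1+C_{-1})\mathcal R|{-1}\rangle+i\eta\dot\omega_0C_0\mathcal R^2|{-1}\rangle,\tag{21}$$
where $\dot\omega_0=2\lambda\eta\,\mathrm{Im}[C_0^*(C_1+C_{-1})]$. The forcing is $O(\eta^2)$ and the free evolution is unitary, so $u=O(\eta)$. The right half chain is treated in the same way, and hence $M=O(\eta^2)$.

Since $\omega_1-\omega_0=\Delta+\lambda M$, the pair $(C_0,C_1)$, after a common phase is removed, obeys the linear two site equations with forcing $O(\eta^2)$. This gives Eq. (4) with error $O(\eta)$.

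The forcing in Eq. (21) can now be written as $\eta^2v+O(\eta^3)$, with
$$v=-C_1\mathcal R|{-1}\rangle+2i\lambda\,\mathrm{Im}(C_0^*C_1)\,C_0\mathcal R^2|{-1}\rangle .$$
We have $i\dot C_{0,1}=\omega_0C_{0,1}+O(\eta)$ and $\dot{\mathcal R}=O(\eta)$, so $i\dot v=\omega_0v+O(\eta)$. It follows that $u-\eta^2\mathcal Rv$ obeys the free equation with forcing $O(\eta^3)$. Therefore
$$u(\tau)=e^{-iH_{\le-1}\tau}u(0)+O(\eta^2).$$

Over one period $2\pi$ the first order term of the Dyson series in the hopping vanishes, so $e^{-2\pi iH_{\le-1}}=1+O(\eta^2)$ in norm. Thus $e^{-iH_{\le-1}\tau}=e^{-i\hat n\tau}+O(\eta)$ for $\tau\le K/\eta$. Finally, $u(0)=O(\eta)$, and $u$ differs from the left part of $b$ by $O(\eta^2)$. The same steps apply on the right, which proves Eq. (20).

Next we use the energy. Suppose that $b(0)=\beta\eta|{-1}\rangle+O(\eta^2)$ with $\beta$ real. By Eq. (20), $b_2$ and all $C_n$ outside the four central sites stay $O(\eta^2)$. The energy of those four sites is
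$$\mathcal E=\alpha P_0+\tfrac\lambda2(P_0^2-P_1^2)-P_{-1}+P_1+2P_2+2\eta\,\mathrm{Re}(C_{-1}^*C_0+C_0^*C_1+C_1^*C_2).$$
Its derivative is
$$\dot{\mathcal E}=2\eta\,\mathrm{Im}\big[(2C_2+\eta C_1)^*C_3+(\eta C_0-C_{-1})^*C_{-2}\big]=O(\eta^4),$$
so $\mathcal E$ is constant up to $O(\eta^3)$. We substitute $P_0=1-P_1-P_{-1}-P_2+O(\eta^4)$ and complete the squares in $C_{-1}$ and $C_2$:
$$\begin{aligned}\mathcal E={}&\alpha+\tfrac\lambda2+\Delta P_1+2\eta\,\mathrm{Re}\,C_0^*C_1+\eta^2\Big[\frac{1-P_1}{2-\lambda P_1}-\frac{P_1}{1+\lambda P_1}\Big]\\&-(2-\lambda P_1)|b_{-1}|^2+(1+\lambda P_1)|b_2|^2+O(\eta^3).\end{aligned}$$
Here $|b_{-1}|^2=\beta^2\eta^2+O(\eta^3)$. Comparing with $\tau=0$, we obtain
$$2\eta\,\mathrm{Re}\,C_0^*C_1+\Delta P_1=\eta^2\Big[\frac12-\frac{1-P_1}{2-\lambda P_1}+\frac{P_1}{1+\lambda P_1}-\beta^2\lambda P_1\Big]+O(\eta^3).\tag{22}$$
This is the energy matching idea of [6] with a controlled error. The $\beta^2$ term accounts for the probability left behind on site $-1$.

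For the electron starting at site 0 we have $\beta=-1/2$. At the fields of Eq. (17), $\Delta=s\eta^2+O(\eta^4)$ and $\lambda=\rho+O(\eta^2)$. Equation (4) gives $P_1=\sin^2\eta\tau+O(\eta)$. The maximum is therefore reached at an interior time, where $P_1=1-O(\eta)$ and
$$\dot P_1=2\eta\,\mathrm{Im}[C_1^*(C_0+C_2)]=0 .$$
Since $b_2=O(\eta^2)$, this gives $\mathrm{Im}\,C_0^*C_1=O(\eta^2)$. Equation (22) gives $\mathrm{Re}\,C_0^*C_1=\eta(\kappa-s)/2+O(\eta^2)$. Together with Eq. (20), these yield, up to $O(\eta^3)$,
$$P_0=\frac{\eta^2(s-\kappa)^2}4,\qquad P_{-1}=\frac{\eta^2}4,\qquad P_2=\frac{\eta^2}{(1+\rho)^2}.$$
The remaining sites carry $O(\eta^4)$, which proves Eq. (17).

We must still exclude other fields. Suppose that some $E>0$ does at least as well as $s=\kappa$. Then $\zeta=\sqrt{1-P_1}=O(V/U)$ at some $t\le N\pi/V$. Only the hopping changes $\|(\hat n-1)C\|$, at a rate of at most $2V$. Hence $|\sum(n-1)P_n|\le(1+2N\pi)\zeta$, and conservation of the total energy gives
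$$|E-U|=O(U\zeta^2+E\zeta+V\zeta).$$
So $E-U=O(V)$ and Eq. (19) holds. Equation (22) with $|C_0|\le\zeta$ then gives $\Delta=O(\eta^2)$. Thus $s$ is bounded, and Eq. (17) forces $(s-\kappa)^2=O(V/U)$. This completes the proof of (iv).

The disagreement with [5] has a simple origin. There the nonlinear energies were replaced by their averages $\pm\chi/2$. In fact they sweep through an interval as large as the ladder spacing. In addition, the probability $M$ outside the pair detunes it by $\chi M$. Both effects enter at the order $V^2/E$ of the shift itself.

**(v)** We finally ask whether the oscillation can last forever, although infinitely many other sites are available. It can. Let $\epsilon=0$. For every sufficiently large integer $m$ there are parameters with
$$\frac EV=8m+O(1),\qquad \chi=E-\frac{V^2}E+O\Big(\frac{V^3}{E^2}\Big),\tag{23}$$
and a normalized solution of Eq. (2) on the infinite chain with $P_1(0)=0$, $P_0(0)=1-\eta^2/4+O(\eta^3)$ and
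$$P_n(t+4\pi m/E)=P_{1-n}(t)\quad\text{for all } n \text{ and } t.\tag{24}$$
Sites 0 and 1 are thus emptied exactly, in turn, for all time. The shift differs from that of Eq. (18) because this initial state already includes a small amplitude on site $-1$.

We use the classical construction of periodic orbits from two reversing symmetries [11]. Define $(SC)_n=i(-1)^nC_{1-n}$, so that $S^2=1$. Substitution shows that if $C(\tau)$ is a solution, so are $C^*(-\tau)$ and $e^{-i\tau}SC(-\tau)$. Put $\theta=2\pi m$. If $C(0)$ is real and $SC(\theta)=C(\theta)$, uniqueness of solutions gives
$$C(-\tau)=C^*(\tau),\qquad C(\theta+\tau)=e^{-i\tau}SC(\theta-\tau),$$
and Eq. (24) follows. By the definition of $b$, the condition $SC=C$ is equivalent to
$$C_0=iC_1,\qquad b_n=i(-1)^nb_{1-n}\quad(n\ge2).\tag{25}$$

We first solve Eqs. (25) on the cut chain, which has the same symmetries. Let $\eta_0=1/(8m)$. We introduce real unknowns $X=(\xi,s,Y)$ by
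$$\eta\theta=\frac\pi4+\xi\eta_0,\qquad \lambda=1-s\eta^2,\qquad C_n(0)=\frac\eta2\,\delta_{n,-1}+\eta^2Y_n\quad(n\ne0,1).$$
We take $C_1(0)=0$ and fix $C_0(0)>0$ by normalization.

On any ball $\|X\|\le B$, Eq. (19) holds with $K=2$ once $m$ is large, and $b(0)=\eta^2[Y+O(1)]$. Since $e^{-i\hat n\theta}=1$, Eqs. (4) and (20) give, at $\tau=\theta$,
$$\frac{C_0/C_1-i}{\eta_0}=-\frac s2-2i\xi+O(1),\qquad \frac{b_n-i(-1)^nb_{1-n}}{\eta^2}=Y_n-i(-1)^nY_{1-n}+O(1).\tag{26}$$
The right sides have the form $\Lambda X+Z(X)$. The real linear map $\Lambda$ is invertible, with $\|\Lambda^{-1}\|\le2$. The remainder $Z$ is continuous. For $m\ge m_0(B)$ it satisfies $\|Z\|\le c$, where $c$ is independent of $B$, $m$ and $L$.

Choose $B=2c$. Then $X\mapsto-\Lambda^{-1}Z(X)$ maps the ball into itself, and Brouwer's theorem gives a solution of Eqs. (25). This solution has $\beta=0$. At $\tau=2\theta$ it has $C_0=0$ and $P_1=1-O(\eta^2)$, so Eq. (22) gives $\Delta=\eta^2+O(\eta^3)$. This establishes Eq. (23).

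Now let $L\to\infty$ at fixed $m$. Each $C_n$ and $\dot C_n$ is bounded independently of $L$. Along a subsequence, the parameters converge and each $C_n(\tau)$ converges locally uniformly. The limit is a square summable solution on the infinite chain obeying Eq. (24). Its conserved norm is $1-O(\eta^4)$, because the four central sites carry that much. Normalizing it changes $\lambda$ by $O(\eta^4)$, which leaves Eq. (23) intact. This proves (v).

## V. Conclusion

For a static impurity we have found the exact transfer amplitude, Eqs. (7) and (10), and the resonance condition for every site, Eqs. (13) and (14). For an antidimer, the strength should be read from the resonant field by Eq. (18) rather than Eq. (1). For a sequence of strengths, the nonlinear oscillation continues exactly for all time.

Statements (i) and (ii) need no small parameter, although we have not bounded the time needed to approach $A_n$, nor proved that its maximum is unique at intermediate $\epsilon/V$. Statements (iii) to (v) hold for sufficiently strong impurities, with thresholds that we have not computed. The stability of the periodic solutions remains open.
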